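# A Universal One-Loop Test of AdS/dCFT at Large Flux

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider $\mathcal N=4$ SYM theory with an arbitrary defect whose classical fields are large and approach functions on a compact symplectic manifold. No supersymmetry, conformal symmetry or R-symmetry is assumed. We derive a closed formula for the planar one-loop one-point functions of all chiral primaries at leading order in the flux. We then show that the dual probe brane gives the same formula, normalization included. The one-loop matches known for three domain walls, among them the $SO(5)$-symmetric D3-D7 wall, are special cases. As new applications, we obtain the one-loop one-point functions of non-supersymmetric surface defects, and we find that a classically conformal family of such defects has a running parameter.

## 1 Introduction and Summary

Many defects of $\mathcal N=4$ SYM theory are described at weak coupling by a singular classical solution and at strong coupling by a probe brane [1]. When the brane carries a large flux $n$, its one-point functions can be expanded in
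$$\eta=\lambda/n^2 \tag{1.1}$$
and compared with perturbation theory [2,3].

This comparison has been carried out at one loop for three domain walls: the D3-D5 wall [4], the D3-D7 wall on $S^2\times S^2$ [5], and the D3-D7 wall on $S^4$. For the last one, Gimenez-Grau, Kristjansen, Volk and Wilhelm [6] obtained on both sides
$$\frac{\langle \operatorname{tr}Z^L\rangle}{\langle \operatorname{tr}Z^L\rangle_{\rm tree}}=1+\frac{\lambda}{\pi^2n^2}\frac{L(L+3)}{4(L-1)}+\dots \tag{1.2}$$
Each calculation required diagonalizing a different mass matrix, and the agreement emerged only after large cancellations.

Localization has since given exact results for supersymmetric defects [7,8], but it does not apply once supersymmetry is fully broken. Meanwhile, further non-supersymmetric defects have been constructed [9–12]. To our knowledge, none of these has been compared with a brane beyond tree level; see Table 1.

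| Defect | Brane geometry | Supersymmetry | Earlier gauge-theory result |
|---|---|---|---|
| D3-D5 wall | $AdS_4\times S^2$ | 1/2-BPS | one loop [4], exact [7] |
| Gukov-Witten | $AdS_3\times S^1$ | 1/2-BPS | exact [8] |
| D3-D7 walls | $AdS_4\times S^2\times S^2$, $AdS_4\times S^4$ | none | one loop [5,6] |
| D3-D5 surface | $AdS_3\times S^1\times S^2$ | none | tree level [10,11] |
| D3-D7 surface | $AdS_3\times S^1\times S^4$ | expected none | proposed background [12] |

*Table 1: Some of the defects covered by (1.3).*

In this paper we establish the one-loop match for all such backgrounds at once. Let $\mathcal A_M=(A_\mu,\phi_i)$ be the ten-dimensional gauge field, restricted to the color block in which it is non-zero. Put $m^2=\phi_i\phi_i$ and $Z=y\cdot\phi$ with $y\cdot y=0$. The operators $\operatorname{tr}Z^L$ span the single-trace chiral primaries. For every solution that is semiclassical in the sense of Section 2.1, we show that
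$$\boxed{\;\langle\operatorname{tr}Z^L\rangle=\operatorname{tr}\left[Z^L+\frac{\lambda L}{16\pi^2m^2}\,Z^{L-2}\,D_MZ\,D_MZ\right]\;} \tag{1.3}$$
The right-hand side is evaluated on the corresponding solution of
$$S_{\rm eff}=\frac{2}{g_{\rm YM}^2}\int d^4x\,\operatorname{tr}\left[\frac14F_{MN}F_{MN}-\frac{\lambda\,Q}{32\pi^2m^4}\right]+S_{\rm odd}, \tag{1.4}$$
where
$$Q=F_{MN}F_{NK}F_{KP}F_{PM}-\tfrac14(F_{MN}F_{MN})^2$$
and $S_{\rm odd}$ is the Wess-Zumino term defined by (3.4).

In the planar gauge theory, (1.3) gives the leading large-$n$ behavior of the tree and one-loop terms. For the probe brane, it holds through first order in $\eta$. The defect may have any codimension and need not preserve any symmetry. The equality holds for the one-point function itself, and not only for a ratio such as (1.2).

Several ingredients are known. The agreement of the one-loop $F^4$ term with the Born-Infeld action is a classic result on the Coulomb branch [13], also studied for matrix backgrounds [14]. The abelian Wess-Zumino term was derived from the fermion determinant in [15]. The description of branes with flux by Poisson brackets goes back to [16,17], and one-point functions for constant commuting scalars were matched in [18]. What we add is the correction to the operator in (1.3), the proof that supergravity reproduces it for an arbitrary embedding, and the consequences for defects.

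Section 2 defines the backgrounds and their propagators. Sections 3 and 4 derive (1.3) in the gauge theory and from the brane. Section 5 contains applications, and Section 6 our conclusions. Two appendices supply technical steps.

## 2 Heavy fields in a general background

### 2.1 Semiclassical solutions

We work in Euclidean signature with $\lambda=g_{\rm YM}^2N$ and $\partial_i=0$, and define
$$P_M=i\partial_M+\mathcal A_M,\qquad [P_M,P_N]=iF_{MN},\qquad D_M=-i[P_M,\,\cdot\,]. \tag{2.1}$$
The classical fields occupy a $d\times d$ block of $U(N)$ and satisfy $D_MF_{MN}=0$ away from the defect. Since $F_{Mi}=D_M\phi_i$, this includes $D^2\phi_i=0$. We take $N\to\infty$ before $n\to\infty$.

We call a family of solutions *semiclassical* if it has two properties.

1. The matrices $\mathcal A_M/n$ are Toeplitz quantizations [19] of functions on a compact symplectic manifold $(\Sigma,\omega)$ of dimension $2\nu$, with $\omega\propto n$. These functions have a limit that is smooth on $\Sigma$ and in $x$.
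2. The limit of $m^2/n^2$ is positive in the region supporting the solution.

The first property means that, up to corrections of relative order $1/n$, matrix products become ordinary products and
$$-i[f,g]\to\{f,g\}=(\omega^{-1})^{ab}\partial_af\,\partial_bg,\qquad \operatorname{tr}f\to\int_\Sigma\frac{\omega^\nu}{(2\pi)^\nu\nu!}\,f. \tag{2.2}$$
We keep the symbol $\operatorname{tr}$ for this integral. It satisfies $\operatorname{tr}D_Mf=\partial_M\operatorname{tr}f$. The quantities $\mathcal A$, $F$ and $m$ are of order $n$, while $D_M$ is of order one.

The three walls above have $\Sigma=S^2$, $S^2\times S^2$ and $\mathbb{CP}^3$, the last being fibered over $S^4$. For abelian backgrounds, $\Sigma$ is a finite set.

Corrections to the background obey linear inhomogeneous equations. Their homogeneous solutions are fixed by boundary conditions, which are part of the definition of the defect. We assume that these respect the semiclassical limit, and we impose the same ones on both sides of the duality. For the conformal defects of Section 5.1, symmetry leaves no choice.

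### 2.2 Propagators

We use background Feynman gauge and dimensional reduction, as in [6]. The planar one-loop contributions come from the off-diagonal block, which consists of $N-d$ multiplets in the fundamental representation of $U(d)$. Up to the factor $g_{\rm YM}^2/2$, its ghost and boson propagators are
$$G_0=(P^2)^{-1},\qquad G_{MN}=\big[(P^2+2iF)^{-1}\big]_{MN}. \tag{2.3}$$
Each multiplet contains a complex ten-dimensional Weyl fermion, whose Dirac operator obeys
$$(\Gamma^MP_M)^2=P^2+\tfrac i2\Gamma^{MN}F_{MN}. \tag{2.4}$$

We do not diagonalize these operators. The operator $P^2$ is semiclassical on the phase space $T^*\mathbb R^4\times\Sigma$, with Planck constant $1/n$. Its leading symbol is $q^2+m^2$, where $q$ is the kinetic momentum. Because $m>0$, its inverse has a local large-mass expansion. Boundary conditions at the defect affect it only beyond all orders in $1/n$.

In this expansion, each commutator or derivative costs a factor $1/n$. For any semiclassical fields $B_1,\dots,B_j$ with $j\ge3$, the leading term is therefore
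$$\langle x|B_1G_0\cdots B_jG_0|x\rangle\simeq\int\frac{d^4q}{(2\pi)^4}\frac{B_1\cdots B_j}{(q^2+m^2)^j}=\frac{B_1\cdots B_j}{16\pi^2(j-1)(j-2)\,m^{2j-4}}. \tag{2.5}$$
An additional insertion of $FG_0$ also costs $1/n$. All the cancellations below take place exactly, before this approximation is made, so (2.5) is all we need.

## 3 One-loop corrections in the gauge theory

Two diagrams contribute to a protected one-point function at one loop [4]. The lollipop shifts the background, and the tadpole contracts two neighboring fields in the trace.

### 3.1 Correction to the classical solution

The effective vertex of the lollipop is the first variation of the one-loop effective action $\Gamma_1$. In that variation the gauge condition should be held fixed, but Appendix A.1 shows that varying it as well makes no difference on shell. The parity-even part is then
$$\Gamma_1^{\rm even}=N\left[\operatorname{Tr}_{10}\log(P^2+2iF)-2\operatorname{Tr}\log P^2-\tfrac14\operatorname{Tr}_{32}\log\big(P^2+\tfrac i2\Gamma^{MN}F_{MN}\big)\right]. \tag{3.1}$$

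Each operator here is $P^2+2iF$, with $F\in\mathfrak{so}(10)$ taken in the vector, trivial or spinor representation. We expand in the explicit $F$. Since $G_0$ carries no spin indices, the term of order $j$ contains a product of $j$ generators under
$$\operatorname{Str}=\operatorname{tr}_{10}-2\operatorname{tr}_1-\tfrac14\operatorname{tr}_{32}.$$
The first four orders vanish:

- For $j=0$, we have $10-2-8=0$.
- For $j=1$, the generators are traceless.
- For $j=2$, the index of the $\mathbf{32}$ is four times that of the $\mathbf{10}$.
- For $j=3$, the trace reduces to the case $j=2$, because $\mathfrak{so}(10)$ has no symmetric cubic invariant.

None of this requires the components of $F$ to commute in color space. The effective vertex is thus UV finite for every background and every $n$.

At fourth order we may use (2.5). Let $\pm if_a$ be the eigenvalues of $F_{MN}$ at a point of $\Sigma$. The spin term has eigenvalues $\pm2f_a$ on vectors and $\sum_a\pm f_a$ on spinors. Also $Q=\sum_af_a^4-2\sum_{a<b}f_a^2f_b^2$. Hence
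$$\operatorname{Str}(2iF)^4=32\sum_af_a^4-8\Big(\sum_af_a^4+6\sum_{a<b}f_a^2f_b^2\Big)=24\,Q. \tag{3.2}$$
Including the factor $-1/4$ from the logarithm, we get
$$\Gamma_1^{\rm even}=-\frac{N}{16\pi^2}\int d^4x\,\operatorname{tr}\frac{Q}{m^4}. \tag{3.3}$$

The phase of the fermion determinant contributes at the same order. Appendix A.2 gives
$$\delta S_{\rm odd}=\frac{iN}{192\pi^2}\int d^4x\,\operatorname{tr}\left[\frac{1}{m^6}\,\epsilon^{MiK_1\dots K_8}\,\delta\mathcal A_M\,\phi_i\,F_{K_1K_2}\cdots F_{K_7K_8}\right], \tag{3.4}$$
where the sign of $\epsilon$ is set by the chirality of the fermions. This term vanishes if $F$ has rank at most six, as it does for every flat domain wall.

Adding the classical action gives (1.4). The lollipop is therefore accounted for by evaluating $\operatorname{tr}Z^L$ on the solution of (1.4).

### 3.2 Correction to $\langle\operatorname{tr}Z^L\rangle$

There are $L$ planar contractions of neighboring fields, so
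$$\langle\operatorname{tr}Z^L\rangle_{\rm tad}=\frac{\lambda L}{2}\operatorname{tr}\left[Z^{L-2}\,y_iy_j\langle x|G_{ij}|x\rangle\right]. \tag{3.5}$$
We again expand in $F$. The term of order zero vanishes because $y$ is null, and the term of order one because $F$ is antisymmetric. Using $F_{Mi}y_i=D_MZ$, we find
$$y_iy_jG_{ij}=4\,G_0\,(D_MZ)\,G_0\,(D_MZ)\,G_0+\dots \tag{3.6}$$
By (2.5), the value at coincident points is $D_MZD_MZ/(8\pi^2m^2)$. Inserting this in (3.5) gives the second term of (1.3), which completes the gauge-theory derivation.

## 4 The probe brane

### 4.1 The action

In units $2\pi\alpha'=1$, the background is
$$ds^2=H^{-1/2}dx^2+H^{1/2}d\phi^2,\qquad H=\frac{b^2}{m^4},\qquad b=\frac{\sqrt\lambda}{2\pi}, \tag{4.1}$$
with electric four-form $C_4=H^{-1}d^4x$ and $N$ units of flux on $S^5$. The Poincaré coordinate is $z=b/m$.

Functions $\mathcal A_M(x,\sigma)$, with $\sigma\in\Sigma$, define a D$(3+2\nu)$-brane with embedding $\phi_i(x,\sigma)$ and field strength $\mathcal F=\omega+d(A_\mu dx^\mu)$. No degrees of freedom are lost by holding $\omega$ fixed. Since $\omega$ is non-degenerate, a variation of the gauge field along $\Sigma$ can be undone by a reparametrization. Appendix B.1 shows that the brane action is exactly
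$$S_{\rm probe}=\frac{2}{g_{\rm YM}^2}\int d^4x\,\operatorname{tr}\,H^{-1}\left[\sqrt{\det\big(\delta_{MN}+H^{1/2}F_{MN}\big)}-1\right]+S_{\rm mag}, \tag{4.2}$$
where $F$ is built with the Poisson bracket and $S_{\rm mag}$ is the coupling to the flux on $S^5$.

For $\nu\le2$ this describes D3-, D5- and D7-branes. For larger $\nu$ it is to be read as the large-$n$ form of the dielectric action [16]. In particular, for $\mathbb{CP}^3\to S^4$ the integral over the $S^2$ fiber is the large-$n$ limit of the symmetrized trace on $n+1$ D7-branes carrying an instanton. This is the system of [20], used in [3,6].

Now $HF^2=O(\eta)$, and
$$H^{-1}\Big[\prod_a(1+Hf_a^2)^{1/2}-1\Big]=\frac12\sum_af_a^2-\frac H8\,Q+O(H^2F^6). \tag{4.3}$$
Moreover, $\delta S_{\rm mag}$ equals (3.4), as shown in Appendix B.2. Through first order in $\eta$, the embedding therefore solves the equations of (1.4).

### 4.2 The one-point function

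Take $y\cdot\bar y=1$ and insert the unit-normalized operator
$$\mathcal O_L=\frac1{\sqrt L}\Big(\frac{8\pi^2}{\lambda}\Big)^{L/2}\operatorname{tr}Z^L \tag{4.4}$$
at a point away from the defect, which we choose as $x=0$. It sources the mode [22]
$$s=c_LKY,\qquad K=\frac{z^L}{(z^2+x^2)^L},\qquad Y=\frac{Z^L}{m^L},\qquad c_L=\frac{2^{L/2-2}(L+1)}{N\sqrt L}. \tag{4.5}$$
At unit radius, with indices $A,B$ on $AdS_5$ and $\alpha,\beta$ on $S^5$, the fluctuations are [21]
$$h_{AB}=\frac{4\nabla_A\nabla_Bs-2L(L-1)\,s\,g_{AB}}{L+1},\qquad h_{\alpha\beta}=2Ls\,g_{\alpha\beta},\qquad \delta C_4=\iota_{\nabla s}\,dC_4+\delta C_4^{S^5}. \tag{4.6}$$
Here $\nabla s$ is the gradient in $AdS_5$, and $\delta C_4^{S^5}$ has four legs on the sphere. The one-point function is $\langle\mathcal O_L\rangle=-\delta S_{\rm probe}$.

We drop surface terms at the defect. For a conformal defect of dimension $d_{\rm def}$, they scale as $\rho^{L-d_{\rm def}}$ with the distance $\rho$ from it, and so vanish for $L>d_{\rm def}$. Where the integral needs renormalization at the defect, dropping them is our prescription.

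Because the brane is on shell, we may subtract from (4.6) the diffeomorphism generated by $2\nabla s/(L+1)$. This vector field depends on the angles of $S^5$, so the subtraction creates mixed components. Define $\chi=\chi_0KY$ with $\chi_0=-2c_L(L-1)/(L+1)$. The fluctuations become
$$h_{AB}=L\chi g_{AB},\quad h_{A\alpha}=\frac{\nabla_A\nabla_\alpha\chi}{L-1},\quad h_{\alpha\beta}=-\frac{L(L+1)}{L-1}\chi g_{\alpha\beta},\quad \delta C_4=-\tfrac12\iota_{\nabla\chi}dC_4+\delta C_4^{S^5}. \tag{4.7}$$

Appendix B.3 then gives $\delta S_{\rm probe}=\frac{2}{g_{\rm YM}^2}\int d^4x\operatorname{tr}H^{-1}\mathcal V$, with
$$\mathcal V=2(L-z\partial_z)\chi+2zD_\mu z\,\partial_\mu\chi+\frac{L\,H\chi}{L-1}\Big[L(Dm)^2-(D\phi_i)^2\Big]+\frac{\chi_0z^2}{L-1}\,DK\cdot DY. \tag{4.8}$$
Here $\partial_\mu$ acts at fixed $z$ and fixed angles, whereas $D_M$ acts on functions pulled back to the brane. Dots and squares contract the index $M$.

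The terms omitted from (4.8) are of size $\eta^2\chi$ and $\eta^{3/2}z\partial_\mu\chi$. The latter is odd in $x$ at leading order and gains another factor $\sqrt\eta$ on integration. Both are therefore of second order in $\eta$, up to a factor $\log\eta$ when $L=2$.

Equation (4.8) looks quite different from (1.3). To relate them, set
$$u=Z^L,\qquad\zeta=z^2,\qquad E=(\zeta+x^2)^{-L},$$
and let a prime denote $\partial_\zeta$. The third term of (4.8) is already of first order, so in it we may use $D^2\phi_i=0$. This gives $D^2\zeta=H[8(Dm)^2-2(D\phi_i)^2]$. Together with $(D\zeta)^2=4\zeta H(Dm)^2$, it implies
$$H\big[L(Dm)^2-(D\phi_i)^2\big]=\frac12D^2\zeta+\frac{L-4}{4\zeta}(D\zeta)^2. \tag{4.9}$$

We now substitute $K=\zeta^{L/2}E$, $Y=b^{-L}\zeta^{L/2}u$ and $H^{-1}=b^2/\zeta^2$. The constants combine to
$$-\frac{2\chi_0\,b^{2-L}}{g_{\rm YM}^2(L-1)}=\frac1{4\pi^2\sqrt L}\Big(\frac{8\pi^2}{\lambda}\Big)^{L/2}.$$
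Comparison with (4.4) gives $\langle\operatorname{tr}Z^L\rangle=\frac1{4\pi^2}\int d^4x\operatorname{tr}I$, where
$$\begin{aligned}I={}&-4(L-1)u\zeta^{L-1}E'+u\,D_\mu(\zeta^{L-1})\,\partial_\mu E\\&+Lu\zeta^{L-2}E\Big[\frac12D^2\zeta+\frac{L-4}{4\zeta}(D\zeta)^2\Big]+\frac1\zeta D(\zeta^{L/2}E)\cdot D(\zeta^{L/2}u).\end{aligned} \tag{4.10}$$

By the Leibniz rule, the second line equals
$$\zeta^{L-1}DE\cdot Du+\frac L2\,D_M\big(uE\zeta^{L-2}D_M\zeta\big).$$
Write $\cong$ for equality up to total derivatives. Since $D_ME=\partial_ME+E'D_M\zeta$,
$$I\cong-4(L-1)u\zeta^{L-1}E'+D_\mu(u\zeta^{L-1})\,\partial_\mu E+\zeta^{L-1}E'\,D\zeta\cdot Du. \tag{4.11}$$
We integrate the middle term by parts and use $\partial^2E=-4(L-1)E'-4\zeta E''$. This yields
$$I\cong4u\zeta^LE''-u\zeta^{L-1}D_\mu\zeta\,\partial_\mu E'+\zeta^{L-1}E'\,D\zeta\cdot Du. \tag{4.12}$$

Because $\zeta=O(\eta)$, these kernels are concentrated near $x=0$. The weight $(\zeta+x^2)^{-j}$ has integral $\pi^2\zeta^{2-j}/[(j-1)(j-2)]$, and the mean of $x^2$ in it is $2\zeta/(j-3)$. As distributions, then,
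$$\zeta^{L-1}E'=-\frac{\pi^2}{L-1}\delta(x)+\dots,\qquad \zeta^LE''=\pi^2\Big[\delta(x)+\frac{\zeta\,\partial^2\delta(x)}{4(L-1)}+\dots\Big]. \tag{4.13}$$
These expansions can be differentiated with respect to $\zeta$, so they remain valid when $\zeta$ depends smoothly on $x$. Using also $D_M\delta(x)=\partial_M\delta(x)$, we obtain
$$I\cong4\pi^2u\,\delta+\frac{\pi^2}{L-1}\Big[u\,D_M(\zeta D_M\delta)-\delta\,D\zeta\cdot Du\Big]\cong4\pi^2\delta(x)\Big[u+\frac{\zeta\,D^2u}{4(L-1)}\Big]. \tag{4.14}$$

Finally, $D^2Z=0$ gives $D^2u=L(L-1)Z^{L-2}(DZ)^2$, and $\zeta=\lambda/(4\pi^2m^2)$. Thus (4.14) is exactly (1.3), including its normalization.

## 5 Walls and surface defects

If $m$ is constant on $\Sigma$, the identity $\operatorname{tr}D^2u=\partial^2\operatorname{tr}u$ reduces (1.3) to
$$\langle\operatorname{tr}Z^L\rangle=\Big[1+\frac{\lambda}{16\pi^2(L-1)m^2}\,\partial^2\Big]\operatorname{tr}Z^L. \tag{5.1}$$
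In the examples below, $m=R/\rho$ at tree level, and we define
$$\kappa=\frac{\lambda}{16\pi^2R^2}.$$

As a first check, consider the Gukov-Witten defect. Here $F$ has two equal non-zero $f_a$, so $Q$ vanishes together with its first variation and the background is not corrected. For an operator of angular momentum $\ell$ around the defect, (5.1) gives the factor $1+\kappa(L^2-\ell^2)/(L-1)$. For $(L,\ell)=(3,3)$ and $(3,1)$ this is $1$ and $1+\lambda/(4\pi^2R^2)$, as found from the D3-brane in [23].

### 5.1 Fuzzy spheres in codimension one and two

Set $p=2$ for a wall and $p=1$ for a surface, so that $\partial^2\rho^{-L}=L(L+p-1)\rho^{-L-2}$. Let $\phi_{1,2,3}$ and $\phi_{4,5,6}$ form fuzzy two-spheres with fluxes $k_1,k_2$ and radii $r_1(\rho),r_2(\rho)$. Then
$$m^2=r_1^2+r_2^2,\qquad f_0^2=(\partial_\rho r_1)^2+(\partial_\rho r_2)^2,\qquad f_a=\frac{2r_a^2}{k_a}\quad(a=1,2). \tag{5.2}$$
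A single sphere is obtained by omitting $r_2$. The fuzzy four-sphere of [6] has $f_1=f_2=2m^2/n$, so its reduced action is obtained by setting $r_1=r_2$ and $k_1=k_2=n/2$. In each case, rotations and reflections prevent other modes from being sourced.

The classical equation $\partial^2r_a=8r_a^3/k_a^2$ is solved by $r_a=R_a/\rho$ with $R_a^2=pk_a^2/8$. Define $t=(R_1^2-R_2^2)/R^2$. In units of $R^2/\rho^4$ we have $f_0^2=1$ and $f_{1,2}^2=p(1\pm t)/4$, and therefore
$$Q=1-p+\frac{p^2t^2}4,\qquad\frac{\partial Q}{\partial f_0^2}=2-p,\qquad\frac{\partial Q}{\partial f_1^2}=pt-2. \tag{5.3}$$
The Euler-Lagrange derivative of $Q/m^4$ with respect to $r_1$ is $R_1/(R^2\rho^3)$ times
$$-4Q+2p(pt-2)-2p(2-p).$$
The three terms come from varying $m$, $f_1$ and $f_0$.

Scale invariance requires $r_a=(1+\varepsilon_a)R_a/\rho$. The classical part of the equation then contributes $2p\,\varepsilon_aR_a/\rho^3$, and (1.4) gives
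$$\varepsilon_{1,2}=\frac{\kappa}{4p}\Big[p^2(2\pm2t-t^2)-4p-4\Big]. \tag{5.4}$$

For $S^2$ ($t=1$) and $S^4$ ($t=0$) there is only one radius. For even $L$, (5.1) becomes
$$\frac{\langle\operatorname{tr}Z^L\rangle}{\langle\operatorname{tr}Z^L\rangle_{\rm tree}}=1+L\varepsilon_1+\kappa\,\frac{L(L+p-1)}{L-1}. \tag{5.5}$$
The four cases are listed in Table 2.

| Defect | $\kappa$ | $\varepsilon_1$ | One-loop term in (5.5) |
|---|---|---|---|
| $S^2$ wall | $\frac{\lambda}{4\pi^2k^2}$ | $0$ | $\frac{\lambda}{\pi^2k^2}\frac{L(L+1)}{4(L-1)}$ |
| $S^4$ wall | $\frac{\lambda}{2\pi^2n^2}$ | $-\frac\kappa2$ | $\frac{\lambda}{\pi^2n^2}\frac{L(L+3)}{4(L-1)}$ |
| $S^2$ surface | $\frac{\lambda}{2\pi^2k^2}$ | $-\frac{5\kappa}4$ | $\frac{\lambda}{\pi^2k^2}\frac{L(5-L)}{8(L-1)}$ |
| $S^4$ surface | $\frac{\lambda}{\pi^2n^2}$ | $-\frac{3\kappa}2$ | $\frac{\lambda}{\pi^2n^2}\frac{L(3-L)}{2(L-1)}$ |

*Table 2: One-loop corrections. The first two rows recover [4] and [6]. The last two are new gauge-theory results.*

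For the $S^4$ wall, the two corrections in (5.5) separately reproduce the lollipop and the tadpole of [6].

The third row has an independent check. The D5-brane of [10] lies at $z=\sigma\rho$, with
$$\frac{\pi k}{\sqrt\lambda}=\frac{4+\sigma^2}{\sigma\sqrt{8-\sigma^2}}.$$
Expanding at small $\sigma$ gives $b/\sigma=R(1-5\kappa/4+\dots)$, which is the shift we found from the gauge-theory loop.

For $S^2\times S^2$, take $Z\propto\phi_3+i\phi_6$ and $L$ even. Integration over the spheres gives $\operatorname{tr}Z^L\propto m^L\sin[(L+2)\vartheta]/\sin2\vartheta$, where $\tan\vartheta=r_1/r_2$. By (5.1) and (5.4), the relative one-loop correction is
$$\kappa\left[\frac{L(L+p-1)}{L-1}+L\Big(\frac{p(2+t^2)}4-1-\frac1p\Big)+pt^2+\frac{pt}2(L+2)\sin2\vartheta\,\cot[(L+2)\vartheta]\right]. \tag{5.6}$$
For $p=2$ this is the result of [5]. For $p=1$ it extends that result to surface defects.

### 5.2 A running defect parameter

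Georgiou and Zoakos [11] combine the $S^2$ surface defect with a Gukov-Witten pole. Let $\phi_{1,2,3}$ be as above, and take $\phi_4+i\phi_5=r_2(\rho)e^{iw\psi}$ proportional to the identity in the same block. Here $\psi$ is the angle around the defect. For $w=1$, $r_2=R_2/\rho$ is a classical solution for any $R_2$.

Now $f_2=wr_2/\rho$. With $w=1$ and $\tau=R_1^2/R^2$, the eigenvalues in the previous units are $f_0^2=1$, $f_1^2=\tau/2$ and $f_2^2=1-\tau$. Thus
$$Q=\frac94\tau^2-2\tau,\qquad\frac{\partial Q}{\partial f_0^2}=\tau,\qquad\frac{\partial Q}{\partial f_2^2}=-3\tau.$$
The Euler-Lagrange derivative of $Q/m^4$ with respect to $r_2$ is $R_2/(R^2\rho^3)$ times $-4Q-6\tau-2\tau=-9\tau^2$. The corrected equation is
$$\Big(-\partial_\rho^2-\frac1\rho\partial_\rho+\frac{w^2}{\rho^2}\Big)r_2=-\frac92\,\kappa\tau^2\,\frac{R_2}{\rho^3}. \tag{5.7}$$

For $w=1$ and $R_1R_2\ne0$, this has no scale-invariant solution. The operator on the left maps $\rho^{-1}\log\rho$ to $2/\rho^3$, so $R_2$ runs:
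$$\frac{d\log R_2}{d\log\rho}=-\frac{9\lambda}{64\pi^2}\,\frac{R_1^4}{(R_1^2+R_2^2)^3}. \tag{5.8}$$
The classical family is therefore lifted at one loop, and $R_2$ decreases at long distances.

Alternatively, scale invariance can be maintained with the non-integer winding $w=1-\frac94\kappa\tau^2$. This gives a gauge-theory reason for the finding in [11] that the conformal branes require $1/w>1$.

## 6 Conclusion and Outlook

We have shown that the planar one-loop one-point functions of chiral primaries agree with the probe-brane result for every semiclassical background, at leading order in the flux.

The derivation also shows why the agreement is indifferent to the symmetries of the defect. The fields in the loop are heavy and probe only a neighborhood of the operator. The large cancellations observed in [6] follow from the spin traces of the $\mathcal N=4$ multiplet and from $y\cdot y=0$, neither of which depends on the background.

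Our closed formula does not replace the finite-$n$ expressions of [4–6], and we have not treated non-protected operators or higher loops. A two-loop test would require the $F^6$ term, known for abelian backgrounds [24], in a general matrix background. It would also require the $F^4$ correction to the operator in (1.3). The action (4.2) determines the prediction that such a calculation should meet.

## A Details on the one-loop effective action

### A.1 Gauge fixing

Let $\bar P$ be the operator appearing in the gauge condition. The bosonic fluctuation operator is
$$\mathcal D_{MN}=P^2\delta_{MN}+2[P_M,P_N]-P_MP_N+\bar P_M\bar P_N,$$
and the two ghost operators are $\bar P\cdot P$ and $P\cdot\bar P$. At $\bar P=P$, the equations of motion give
$$\mathcal D_{MN}P_N-P_MP^2=[P_N,[P_N,P_M]]=0.$$
Hence $G_{MN}P_N=P_MG_0$ and $P_MG_{MN}=G_0P_N$. Varying $\bar P$ changes $\operatorname{Tr}\log\mathcal D$ by
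$$\operatorname{Tr}\big[G_{NM}(\delta\bar P_MP_N+P_M\delta\bar P_N)\big]=\operatorname{Tr}\big[G_0(P\cdot\delta\bar P+\delta\bar P\cdot P)\big].$$
The ghosts contribute the negative of this expression, so the total variation vanishes.

### A.2 The fermionic phase

With $\Gamma_*$ the chirality matrix, the parity-odd variation is
$$\delta S_{\rm odd}=\frac N2\operatorname{Tr}\Big[\Gamma_*\,\Gamma^M\delta\mathcal A_M\,\Gamma^NP_N\,\big(P^2+\tfrac i2\Gamma^{KP}F_{KP}\big)^{-1}\Big].$$
The spin trace vanishes unless it contains at least ten gamma matrices. With ten, it equals $32i\epsilon$. The first non-zero term therefore has four insertions of $F$, which supply a factor $1/16$.

At leading order the part $P_N\to q_\mu$ integrates to zero, leaving $P_N\to\phi_i$. Equation (2.5) with $j=5$ supplies $1/(192\pi^2m^6)$. The product of these factors is (3.4).

## B Details on the probe action

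### B.1 The determinant

Consider a general metric
$$g_{\mu\nu}dx^\mu dx^\nu+g_{ij}(d\phi^i+B^i_\mu dx^\mu)(d\phi^j+B^j_\nu dx^\nu),$$
with pullback $\mathcal G$. Then
$$\det(\mathcal G+\mathcal F)=\det(g_{ij})\,\det\begin{pmatrix}\omega_{ab}&\partial_aA_\nu&\partial_a\phi^j\\-\partial_bA_\mu&g_{\mu\nu}+\partial_\mu A_\nu-\partial_\nu A_\mu&\partial_\mu\phi^j+B_\mu^j\\-\partial_b\phi^i&-\partial_\nu\phi^i-B^i_\nu&g^{ij}\end{pmatrix},$$
as one sees by taking the Schur complement of the last block. Taking instead the complement of the first block adds $\{\mathcal A_M,\mathcal A_N\}$ to the remaining entries. Hence
$$\det(\mathcal G+\mathcal F)=\det\omega\,\det(g_{ij})\,\det\left[\begin{pmatrix}g_{\mu\nu}&B^j_\mu\\-B^i_\nu&g^{ij}\end{pmatrix}+F\right]. \tag{B.1}$$
For the metric (4.1), this is $\det\omega\,H^{-2}\det(1+H^{1/2}F)$. The brane tension is $2/[(2\pi)^\nu g_{\rm YM}^2]$, which gives the first term of (4.2). The term $-H^{-1}$ comes from $C_4\wedge e^{\mathcal F}$.

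### B.2 The Wess-Zumino terms

Introduce six anticommuting variables $\theta^i$ and write $\theta^M=(dx^\mu,\theta^i)$. Let the fields depend on an extra parameter $v$, with $\partial_v\mathcal A=\delta\mathcal A$. Then $\mathcal F+d\phi_i\theta^i=\omega+d\mathcal A_M\theta^M$. Extracting the top form on $\Sigma$ is a Gaussian Grassmann integral, with the result
$$e^{\mathcal F+d\phi_i\theta^i}\;\longrightarrow\;\frac{\omega^\nu}{\nu!}\exp\Big(\frac12F_{MN}\theta^M\theta^N+dv\,\delta\mathcal A_M\theta^M\Big). \tag{B.2}$$
It follows that a four-form with $j$ legs along $d\phi$ couples to $j$ powers of $F$. For $j=1$, the rule is $d\phi_i\to D_\mu\phi_i\,dx^\mu$.

Flux quantization fixes the magnetic coupling to be
$$S_{\rm mag}=2\pi iN\int\frac{{\rm vol}_{S^5}}{\pi^3}\wedge e^{\mathcal F/2\pi},$$
integrated over the world volume and $v$. Up to orientation,
$${\rm vol}_{S^5}=m^{-6}\int d^6\theta\,(\phi_i\theta^i)\,e^{d\phi_j\theta^j}.$$
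In (B.2) this selects the term with four powers of $F$. Its coefficient is
$$\frac{2iN}{\pi^2}\cdot\frac1{2^4\,4!}=\frac{iN}{192\pi^2}.$$
This is (3.4), once the orientation of $S^5$ is matched to the chirality convention.

### B.3 The linearized coupling

Let $h$ be the metric fluctuation in an orthonormal frame, so that $B^i_\mu=H^{-1/2}h_{\mu i}$. Put $U_{MN}=F_{KM}F_{KN}$. Varying (B.1) and expanding to second order in $H^{1/2}F$ gives
$$\mathcal V_{\rm DBI}=\frac12h_{\mu\mu}\Big(1+\frac H4U_{MM}\Big)+H^{1/2}h_{\mu i}D_\mu\phi_i+\frac H2\big(h_{ij}U_{ij}-h_{\mu\nu}U_{\mu\nu}\big). \tag{B.3}$$

Insert (4.7). The terms in $U_{\mu\mu}$ cancel. The tensor $U_{ij}$ has trace $(D\phi_i)^2$ and radial component $(Dm)^2$, so the diagonal components of $h$ contribute
$$2L\chi+\frac{LH\chi}2\Big[(D\phi_i)^2+(Dm)^2-\frac{L+1}{L-1}\big((D\phi_i)^2-(Dm)^2\big)\Big].$$
This is $2L\chi$ plus the third term of (4.8).

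Since $H^{1/2}m=z$, the mixed components contribute
$$\frac{\chi_0z^2}{L-1}\big(\partial_\mu K\,D_\mu Y+\partial_zK\,Dz\cdot DY\big),$$
which is the fourth term.

Finally, $dC_4=-4H^{-1}z^{-1}dz\wedge d^4x$. By (B.2), the $AdS_5$ part of $\delta C_4$ contributes $-2z\partial_z\chi+2zD_\mu z\,\partial_\mu\chi$. The sphere part has four legs along $d\phi$ and contributes only at order $H^2F^4\chi$. The sum of these terms is (4.8).
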